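# How many orders force an algebra to be stratified for all orders?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional algebra with $n\ge3$ simple modules. We prove that $A$ is standardly stratified for all linear orders as soon as every pair of simples occurs at the bottom of some stratifying order. This determines exactly which families of orders suffice as a test. It also gives the optimal bound $n!-2(n-2)!$ for the number of quasi-hereditary orders of a non-hereditary algebra. These results are the last case of a hierarchy of sharp criteria. We further determine, up to absolute constants, the least proportion of non-stratifying orders compatible with a given homological dimension. In particular, the largest global dimension of an algebra that is quasi-hereditary for more than two thirds of all orders is $(2+o(1))\log n/\log\log n$.

## 1. Introduction

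Let $A$ be a basic finite-dimensional algebra over an arbitrary field $\Bbbk$. Modules are finitely generated left modules, and $\operatorname{pd}0=0$. Fix a complete set of primitive orthogonal idempotents $e_a$, indexed by a set $\Lambda$ of $n$ *vertices*. Put $P_a=Ae_a$ and $S_a=\operatorname{top}P_a$. For $X\subseteq\Lambda$ put
$$e_X=\sum_{a\in X}e_a,\qquad A_X=A/A(1-e_X)A,\qquad E_a=A_{\{a\}}.$$
We write $X+a$ and $X-a$ for adding and deleting a vertex.

Call a vertex $x$ *removable* if $Ae_xA$ is a projective left module. It is then a direct sum of copies of $P_x$. An *order* is a linear order $x_1\prec\dots\prec x_n$ on $\Lambda$, with *initial segments* $X_m=\{x_1,\dots,x_m\}$. It is *stratifying* if $x_m$ is removable in $A_{X_m}$ for every $m$. This is the usual ideal-theoretic definition of $(A,\prec)$ being standardly stratified. Let
$$f(A)=\text{the proportion of the } n! \text{ orders that are not stratifying}.$$

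The algebra is *directed* if the vertices can be numbered $1,\dots,n$ so that $e_bAe_a=0$ for $b<a$. The symbol $<$ always refers to such a fixed numbering. In this case $J=\bigoplus_{a\ne b}e_bAe_a$ is an ideal, and $E_a=e_aAe_a=P_a/Je_a$. A module $M$ is *locally free* if each $e_bM$ is a free $E_b$-module; we borrow the term from [GLS]. We call the algebra $A$ *locally free* if it is directed and ${}_AA$ is locally free.

### Previous results

Dlab and Ringel [DR] proved that $A$ is quasi-hereditary for all orders if and only if it is hereditary. Hernández Advíncula and Marcos [HM] proved that $f(A)=0$ if and only if all idempotent ideals are projective. Li [Li, Theorem 0.1] characterized $f(A)=0$ by the condition that $A$ is directed and $J$ is projective. Tsukamoto [T] recently studied the stratified structures of tensor algebras in this class.

Li's theorem also lists the following condition as equivalent:

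> **(Tr)** Every trace $\operatorname{tr}_{P_b}(P_a)=Ae_bAe_a$ is projective; that is, every vertex is removable.

This condition is in fact strictly weaker (Remark 6.2).

These characterizations concern all $n!$ orders at once. On the quantitative side, Y. Zhang and Y. Li conjectured in 2000 that a non-hereditary algebra has at most $\frac23n!$ quasi-hereditary orders; see [ZZ] for the history. Zhang and Zhong [ZZ] proved this for Nakayama algebras and gave a counterexample in general. To my knowledge, the correct general bound was not known.

### New results

**Theorem A.** *For $n\ge3$ the following are equivalent.*

1. *All orders are stratifying.*
2. *$A$ is directed and $J$ is projective.*
3. *Every two-element subset of $\Lambda$ is an initial segment of some stratifying order.*
4. *More than $n!-2(n-2)!$ orders are stratifying.*

*Moreover, for every pair $\{a,b\}\subset\Lambda$ there is a connected algebra of global dimension $2$ whose non-stratifying orders are exactly those with $X_2=\{a,b\}$.*

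The equivalence of (1) and (2) is Li's. The criteria (3) and (4) are new, and the last assertion shows that both are optimal. A family of orders suffices to test (1) for all algebras if and only if every pair occurs as $X_2$ in one of its members. The smallest such families therefore have exactly $\binom n2$ members.

Call $A$ *$t$-flexible* if every sequence of $t$ distinct vertices occurs as $(x_n,\dots,x_{n-t+1})$ in a stratifying order. We will see that $1$-flexibility is (Tr), and that $(n-2)$-flexibility means $f(A)=0$.

**Theorem B.** *Let $1\le t\le n-2$.*

1. *If every $t$-element subset is the set of the $t$ largest vertices of some stratifying order, then $A$ is $t$-flexible.*
2. *If $f(A)<\binom{t+2}2^{-1}$, then $A$ is $t$-flexible.*
3. *If $A$ is $t$-flexible, then $A$ is locally free and $\operatorname{pd}J\le\left\lfloor\frac{n-2}{t+1}\right\rfloor$.*

*The bounds in (2) and (3) are best possible for all $n$ and $t$.*

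The next theorem is a quantitative form of the implication "$f(A)=0\Rightarrow\operatorname{pd}J=0$". It is optimal up to a constant independent of both $n$ and $p$.

**Theorem C.**

1. *If $f(A)<1/3$, then $A$ is locally free and $p=\operatorname{pd}J$ is finite. If moreover $p\ge1$, then*
$$f(A)\ge\tfrac1{90}\,p\,n^{-2/p}.$$
2. *For all $1\le p\le n-2$ there is a directed quasi-hereditary algebra with $n$ vertices, $\operatorname{pd}J=p$ and $f(A)\le72\,p\,n^{-2/p}$.*

**Corollary D.**

1. *For $n\ge3$, the largest number of quasi-hereditary orders of a non-hereditary algebra with $n$ simples is $n!-2(n-2)!$.*
2. *The largest global dimension of an algebra with $n$ simples and more than $\frac23n!$ quasi-hereditary orders is $(2+o(1))\log n/\log\log n$ as $n\to\infty$.*

## 2. Good subsets

This section collects elementary facts, most of them standard.

The $A_X$-modules are the $A$-modules supported on $X$. They are closed under extensions, so $\operatorname{Ext}^1_{A_X}$ and $\operatorname{Ext}^1_A$ agree on them. In particular,
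$$\operatorname{Ext}_A^1(A_X,S_v)=0\qquad(v\in X).\tag{2.1}$$

Call $X$ *good* if $\operatorname{Ext}^i_A(A_X,S_v)=0$ for all $i>0$ and $v\in X$, and *bad* otherwise. Good sets correspond to the strong idempotent ideals of [APT], or the stratifying ideals of [CPS]. If $X$ is good, projective $A_X$-resolutions compute $\operatorname{Ext}_A(-,N)$ for every $A_X$-module $N$. Hence
$$\operatorname{Ext}^i_{A_X}(M,N)=\operatorname{Ext}^i_A(M,N)\tag{2.2}$$
for all $i$ and all $A_X$-modules $M,N$. In particular, a subset of a good set $X$ is good for $A$ if and only if it is good for $A_X$.

We will often use that a module of finite projective dimension over a finite-dimensional local algebra is free.

**Lemma 2.1.**

(a) *If $x$ is removable, then $\Lambda-x$ is good. Every initial segment $X$ of a stratifying order is good and satisfies $\operatorname{pd}_AA_X<\infty$.*

(b) *If $\Lambda-x$ is good, then $\operatorname{pd}_AAe_xA=\operatorname{pd}_{e_xAe_x}e_xA$. If this number is finite, then $x$ is removable.*

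*Proof.* (a) Apply $\operatorname{Hom}_A(-,S_v)$, for $v\ne x$, to the resolution $0\to P_x^m\to A\to A_{\Lambda-x}\to0$. This gives the first assertion, and iteration gives the second.

(b) Goodness gives $\operatorname{Ext}^i_A(Ae_xA,S_v)=0$ for all $i\ge0$ and $v\ne x$. So the minimal projective resolution of $Ae_xA$ involves only $P_x$. Multiplying it by $e_x$ gives a minimal free resolution of $e_xA$ over the local algebra $e_xAe_x$. Its length is $0$ or $\infty$. ∎

By the *quiver* of $A$ we mean the loopless graph with an arrow $a\to b$ when $a\ne b$ and $\operatorname{Ext}^1_A(S_a,S_b)\ne0$. An arrow $a\to b$ forces $e_bAe_a\ne0$. Conversely, $e_bAe_a\ne0$ forces a path from $a$ to $b$. Thus $A$ is directed exactly when its quiver is acyclic. The quiver of $A_X$ is the induced subgraph on $X$.

**Lemma 2.2** (compare [Li, Proposition 1.3]). *If $A$ satisfies (Tr), then $A$ is locally free, and $e_bAe_a\ne0$ whenever there is a path from $a$ to $b$.*

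*Proof.* We have $Ae_bAe_a\cong P_b^m$ for some $m$, so $e_bAe_a$ is free over $e_bAe_b$. If $a\to b$ is an arrow, then $m\ge1$, so $P_b$ embeds properly in $P_a$. Composing these embeddings proves the assertion about paths and excludes cycles. ∎

For the rest of this section, $A$ is directed. If $M$ is supported on vertices greater than $b$, then so is its minimal projective resolution. Therefore
$$\operatorname{Ext}^i_A(M,S_b)=0\quad\text{for all }i\ge0.\tag{2.3}$$
The submodules $\bigoplus_{b\ge c}e_bM$ show that a locally free module $M$ is filtered by the modules $E_b$ with $b$ in its support.

**Lemma 2.3.** *A directed algebra is locally free if and only if all $E_a$ have finite projective dimension.*

*Proof.* Both directions use downward induction on $a$.

If $A$ is locally free, then $Je_a$ is filtered by modules $E_c$ with $c>a$. So $Je_a$ and $E_a$ have finite projective dimension.

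Conversely, if all $E_a$ have finite projective dimension, then $Je_a$ has a finite resolution by sums of modules $P_c$ with $c>a$. These are locally free by induction. So each $e_bJe_a$ has finite projective dimension over $E_b$, and is free. Hence $P_a$ is locally free. ∎

**Lemma 2.4.** *Let $A$ be locally free and $X$ good.*

(a) *$A_X$ is locally free. A vertex $z\in X$ is removable in $A_X$ if and only if $X-z$ is good. Consequently, an order is stratifying if and only if all its initial segments are good.*

(b) *The least and the greatest vertex of $X$ are removable in $A_X$. Hence $A_X$ has a stratifying order, and $X\cap I$ is good for every interval $I$ of $(\Lambda,<)$.*

(c) *If $X=\{a,b\}$, then $\operatorname{Ext}^i_A(E_a,S_b)=0$ for $i\ge2$.*

*Proof.* (a) Local freeness follows from Lemma 2.3 and (2.2). For the rest, apply Lemma 2.1 to $A_X$.

(b) Put $B=A_X$. For the least vertex $a$ we have $Be_aB=Be_a$. For the greatest vertex $b$, the ideal $Be_bB=e_bB$ is free over $E_b=Be_b$. Now iterate, using (a).

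(c) Over a locally free algebra with two vertices, $E_a$ has projective dimension at most $1$. Apply (2.2). ∎

In particular, all intervals, including singletons, are good.

**Lemma 2.5.** *Let $A$ be locally free and suppose that $\operatorname{Ext}^i_A(E_a,S_b)\ne0$ with $i\ge1$. Then $a<b$, and there are $c<b$ and $c'>a$ such that*
$$\operatorname{Ext}^{i-1}_A(E_a,S_c)\ne0,\qquad\operatorname{Ext}^{i-1}_A(E_{c'},S_b)\ne0.$$

*Proof.* We have $\operatorname{Ext}_A^{i-1}(Je_a,S_b)\ne0$, and $Je_a$ is filtered by modules $E_{c'}$ with $c'>a$. This gives $c'$, and (2.3) gives $a<b$.

Syzygies of locally free modules are locally free, so $M=\Omega^{i-1}E_a$ is locally free. Suppose no $S_c$ with $c<b$ occurs in its top. Then the projective cover $P$ of $M$ is supported on vertices $\ge b$, and $e_bP\to e_bM$ is a projective cover over $E_b$. Since $e_bM$ is free, this map is an isomorphism. Thus $e_b\Omega^iE_a=0$, contrary to the hypothesis. ∎

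## 3. The deletion lemma

The key observation is that badness survives the deletion of all but two vertices.

**Proposition 3.1.** *Let $A$ be locally free and $X$ bad. Then $X-z$ is good for at most two vertices $z\in X$.*

*Proof.* Choose an interval $I$ such that $Y=X\cap I$ is bad and as small as possible. Then $|Y|\ge2$. Let $a=\min Y$ and $b=\max Y$. By minimality, $Y-a$ and $Y-b$ are good.

Suppose $X-z$ is good for some $z\in X\setminus\{a,b\}$. By Lemma 2.4(b), the sets $Y-z$ and $Y-z-b$ are good. In particular $z\in Y$, so $a<z<b$. We obtain a contradiction by showing that
$$\operatorname{Ext}_A^{>0}(A_Ye_u,S_v)=0\qquad\text{for all }u,v\in Y.$$

*Case 1: $u\ne a$.* Here $A_Ye_u=A_{Y-a}e_u$. Use the goodness of $Y-a$ if $v\ne a$, and (2.3) if $v=a$.

*Case 2: $u=a$ and $v\ne b$.* Apply (2.3) and the goodness of $Y-b$ to
$$0\to e_bA_Ye_a\to A_Ye_a\to A_{Y-b}e_a\to0.$$

*Case 3: $u=a$ and $v=b$.* Put $K=A_Ye_zA_Ye_a$. The sequence
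$$0\to K\to A_Ye_a\to A_{Y-z}e_a\to0$$
is exact. Since $Y-z$ is good,
$$\operatorname{Ext}^i_A(A_Ye_a,S_b)\cong\operatorname{Ext}^i_A(K,S_b)\qquad(i\ge1).\tag{3.1}$$
By (2.1), it follows that $\operatorname{Ext}^1_A(K,S_b)=0$.

Both $Y-b$ and $Y-b-z$ are good, so $z$ is removable in $A_{Y-b}$. Thus, for some $m$,
$$K/e_bK=A_{Y-b}e_zA_{Y-b}e_a\cong(A_{Y-b}e_z)^m.$$
Lift this isomorphism to a map $\pi:(A_Ye_z)^m\to K$. It is bijective at every vertex other than $b$. Since $K$ is generated by $e_zK$, the map $\pi$ is surjective. Its kernel $K'$ is supported at $b$. The exact sequence
$$0=\operatorname{Hom}_A((A_Ye_z)^m,S_b)\to\operatorname{Hom}_A(K',S_b)\to\operatorname{Ext}_A^1(K,S_b)=0$$
forces $K'=0$. So $K\cong(A_Ye_z)^m$, and the groups (3.1) vanish by Case 1. ∎

For any algebra $A$, conditioning on the largest vertex of an order gives
$$nf(A)=\sum_{z\in\Lambda}f_z,\qquad f_z=\begin{cases}f(A_{\Lambda-z})&\text{if }z\text{ is removable},\\1&\text{otherwise}.\end{cases}\tag{3.2}$$

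**Corollary 3.2.** *Let $A$ be locally free.*

(a) *If $k\ge2$ and all $k$-element subsets are good, then all larger subsets are good.*

(b) *If there is a bad set $X$ with $|X|=n-t$, then $f(A)\ge\binom{t+2}2^{-1}$.*

*Proof.* Part (a) is immediate from Proposition 3.1.

For (b), note that $1\le t\le n-2$, and use induction on $n$. Recall that if $z$ is removable, then $A_{\Lambda-z}$ is locally free, and goodness of a subset of $\Lambda-z$ is the same for both algebras. Hence $f_z\ge\binom{t+1}2^{-1}$ for every $z\notin X$. For all but at most two $z\in X$, the set $X-z$ is bad, so $f_z\ge\binom{t+2}2^{-1}$. Therefore
$$nf(A)\ge\frac2{t+1}+\frac{2(n-t-2)}{(t+1)(t+2)}=\frac{2n}{(t+1)(t+2)}.\qquad∎$$

## 4. Forcing local freeness

In this section $A$ is not assumed to be directed.

**Proposition 4.1.** *Let $2\le k\le n-1$. If every $k$-element subset is an initial segment of a stratifying order, then $A$ is locally free.*

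*Proof.* Let $|X|=k$. Choose a stratifying order with initial segment $X$, and let $Y$ be the next initial segment. By Lemma 2.1(a), $Y$ and all the sets $Y-y$ are good, and the corresponding quotients have finite projective dimension over $A$. By (2.2), each $A_{Y-y}$ has finite projective dimension over $A_Y$. Lemma 2.1(b) now shows that $A_Y$ satisfies (Tr).

Thus $A_Y$ and $A_X$ are locally free, by Lemmas 2.2 and 2.4. For $a\in X$, the module $E_a$ has finite projective dimension over $A_Y$, hence over $A$. Since $X$ was arbitrary, Lemma 2.3 reduces us to proving that $A$ is directed.

Suppose not, and let $Z$ be the vertex set of a shortest cycle in the quiver. This cycle has no chords. Also $|Z|\ge k+1\ge3$, since $A_X$ is directed whenever $|X|=k$. Write $a^+$ for the successor of $a$ on the cycle. We claim that
$$\operatorname{Ext}^2_A(E_a,S_b)=0\qquad(a,b\in Z).\tag{4.1}$$

- If $b\ne a^+$, choose a $k$-element set $X\subseteq Z-a^+$ containing $a$ and $b$. Then $a$ is a sink in the quiver of $A_X$, so $E_a$ is projective over $A_X$.
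- If $b=a^+$, choose a $k$-element set $X\subseteq Z-b^+$ containing $a$ and $b$. The kernel of $A_Xe_a\to E_a$ is $e_bA_Xe_a$, which is free over $E_b=A_Xe_b$.

In both cases $\operatorname{pd}_{A_X}E_a\le1$. As $X$ is good, (4.1) follows.

Let $K_a$ be the kernel of $A_Ze_a\to E_a$. By (2.1) and (4.1), $\operatorname{Ext}_A^1(K_a,S_b)=0$ for all $b\in Z$. So $K_a$ is projective over $A_Z$. It is nonzero because of the arrow $a\to a^+$. Thus every indecomposable projective $A_Z$-module has a nonzero proper projective submodule. This is impossible for one of least dimension. ∎

**Proposition 4.2.** *If $f(A)<1/3$, then $A$ satisfies (Tr), and hence is locally free.*

*Proof.* We use induction on $n$. Suppose that $f(A)<1/3$ and that $w$ is not removable, so $f_w=1$ in (3.2). Then $n>3$. If at most two vertices had $f_z<1/3$, we would get $nf(A)\ge1+(n-3)/3=n/3$.

So there are three such vertices $z_1,z_2,z_3$, all different from $w$. Each is removable, and each $A_{\Lambda-z_i}$ satisfies (Tr) by induction.

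*$A$ is directed.* By Lemma 2.2, any simple cycle in the quiver passes through all three $z_i$. Number them cyclically along such a cycle. The arc from $z_i$ to $z_{i+1}$ avoids the third vertex. Lemma 2.2, applied to the quotient by that vertex, gives $e_{z_{i+1}}Ae_{z_i}\ne0$. Since $z_{i+1}$ is removable in $A$, the module $P_{z_{i+1}}$ embeds properly in $P_{z_i}$. This cannot hold for all $i$ modulo $3$.

*$A$ is locally free.* We show that $P_a$ is locally free by downward induction on $a$. Given $b$, choose $z\in\{z_1,z_2,z_3\}\setminus\{a,b\}$. There is an exact sequence of $E_b$-modules
$$0\to(e_bP_z)^m\to e_bP_a\to e_bA_{\Lambda-z}e_a\to0,$$
where $m=0$ unless $z>a$. The left term is free by induction, and the right term is free by Lemma 2.2. So $e_bP_a$ is free.

Finally, $\Lambda-w$ is bad by Lemma 2.4(a). But the three sets $\Lambda-z_i-w$ are good, because $z_i$ is removable in $A$ and $w$ is removable in $A_{\Lambda-z_i}$. This contradicts Proposition 3.1. ∎

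## 5. Proofs of Theorems A and B

The sharpness assertions are proved in Section 6.

*Proof of Theorem B.* Consider the condition

> $(*)$ $A$ is locally free, and every subset with at least $n-t$ elements is good.

The hypothesis of (1) implies $(*)$ by Proposition 4.1 and Corollary 3.2(a). The hypothesis of (2) implies $(*)$ by Proposition 4.2 and Corollary 3.2(b).

Under $(*)$, Lemma 2.4 shows that any $t$ distinct vertices can be removed successively, and that the remaining algebra has a stratifying order. This proves (1) and (2), and shows that $(*)$ is equivalent to $t$-flexibility. For $t=1$ it is equivalent to (Tr), by Lemmas 2.2 and 2.4(a).

For (3), assume $(*)$ and fix $a$ with $d=\operatorname{pd}E_a\ge1$. This number is finite by Lemma 2.3. For $1\le i\le d$ put
$$V_i=\{b:\operatorname{Ext}^i_A(E_a,S_b)\ne0\},\qquad v_i=\min V_i.$$
All elements of $V_i$ are greater than $a$. For $1\le i<d$ let $T=\{c\in V_i:c<v_{i+1}\}$.

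If $|T|\le t$, then $X=\Lambda\setminus T$ is good and contains $a$ and $v_{i+1}$. Lemma 2.5 for $A_X$, together with (2.2), then produces $c\in X\cap V_i$ with $c<v_{i+1}$. This contradicts the definition of $T$.

Hence $|T|\ge t+1$, and so $v_{i+1}\ge v_i+t+1$. Since $v_1\ge2$,
$$n\ge v_d\ge2+(d-1)(t+1).$$
As $\operatorname{pd}Je_a=d-1$, this proves (3). ∎

*Proof of the equivalences in Theorem A.* Clearly (1) implies (3) and (4). Each of these implies (2), by Theorem B with $t=n-2$.

The proof of (2)⇒(1) in [Li] passes through (Tr) alone, so we give an argument. Assume (2). For $w\ne a$ we have $Ae_wAe_a=Ae_wJe_a$, and $Je_a$ is a direct sum of modules $P_c$ with $c>a$. Downward induction on $a$ shows that every $w$ is removable. Moreover,
$$Je_a/Ae_wAe_a\cong A_{\Lambda-w}\otimes_AJe_a\qquad(a\neq w)$$
is projective over $A_{\Lambda-w}$. So $A_{\Lambda-w}$ again satisfies (2), and (1) follows by induction on the number of vertices. ∎

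## 6. Extremal algebras

Take disjoint nonempty sets $L_0,\dots,L_d$, called *layers*, of sizes $s_0,\dots,s_d$. Let $Q$ have one arrow from each vertex of $L_i$ to each vertex of $L_{i+1}$. Let $\sigma$ be the sum of all arrows, and put
$$B=B(s_0,\dots,s_d)=\Bbbk Q/(\sigma^2).$$
Thus, for $x\in L_i$ and $z\in L_{i+2}$, the sum of all paths from $x$ to $z$ is zero.

This algebra is directed and all $E_x=\Bbbk$. So it is locally free, $J=\operatorname{rad}B$, and its stratifying orders are exactly its quasi-hereditary orders.

**Lemma 6.1.** *The global dimension of $B$ is $d$. If the layers meeting a set $X$ are consecutive, then $X$ is good.*

*Proof.* Put $\varepsilon_i=e_{L_i}$, with $\varepsilon_i=0$ for $i>d$. Let $x\in L_i$. Right multiplication by $\sigma e_x$ identifies $\Bbbk Q\varepsilon_{i+1}$ with $\operatorname{rad}(\Bbbk Qe_x)$. Under this identification, $(\sigma^2)e_x$ corresponds to $(\sigma^2)\varepsilon_{i+1}+\Bbbk Q\varepsilon_{i+2}\sigma$.

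Hence $B\varepsilon_{i+1}\to\operatorname{rad}P_x$ is surjective with kernel $B\varepsilon_{i+2}\sigma$. This kernel is independent of $x\in L_i$, so it is also the kernel of $\cdot\,\sigma:B\varepsilon_{i+1}\to B\varepsilon_i$. We obtain the minimal projective resolution
$$0\to B\varepsilon_d\to\dots\to B\varepsilon_{i+1}\to P_x\to S_x\to0.\tag{6.1}$$
This gives the global dimension.

If the layers meeting $X$ are consecutive, then $B_X$ is an algebra of the same kind. For $x\in X$, the functor $B_X\otimes_B-$ takes (6.1) to the corresponding resolution over $B_X$. So $\operatorname{Tor}^B_{>0}(B_X,S_x)=0$ for all $x\in X$, and therefore $\operatorname{Tor}^B_{>0}(B_X,B_X)=0$.

It follows that, for a projective resolution $F_\bullet$ of ${}_BB_X$, the complex $B_X\otimes_BF_\bullet$ is a projective $B_X$-resolution of $B_X$. Thus $\operatorname{Hom}_B(F_\bullet,S_v)$ is exact in positive degrees for $v\in X$. ∎

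We can add isolated vertices by taking a product with copies of $\Bbbk$. This changes neither $f$ nor $\operatorname{pd}J$, and isolated vertices do not affect the goodness of a set.

**Sharpness in Theorems A and B(2).** Consider $B(1,t,1)$, with layers $\{a\},T,\{b\}$. By Lemma 6.1, a bad set must contain $a,b$ and miss $T$. Every such set $X$ is bad, since $B_X$ is semisimple while $\operatorname{Ext}^2_B(S_a,S_b)\ne0$.

So an order is non-stratifying exactly when both $a$ and $b$ precede all of $T$. After adding isolated vertices, we get an algebra with $n$ vertices and $f=\binom{t+2}2^{-1}$ that is not $t$-flexible. For $t=n-2$ no vertices are added, and we get the last assertion of Theorem A.

**Sharpness in Theorem B(3).** Let $p=\lfloor(n-2)/(t+1)\rfloor$. Take $B(1,t+1,\dots,t+1,1)$ with $p$ middle layers, and add isolated vertices to reach $n$. Deleting at most $t$ vertices cannot empty a middle layer. So $(*)$ holds by Lemma 6.1, and $\operatorname{pd}J=p$.

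**Remark 6.2.** After changing the sign of one arrow, $B(1,2,1)$ is the commutative square. In it, each trace $\operatorname{tr}_{P_b}(P_a)$ is zero or isomorphic to $P_b$. Yet $4$ of its $24$ orders are not stratifying. So the implication (3)⇒(1) of [Li, Theorem 0.1] is false as stated. The row of traces in the proof of [Li, Proposition 1.8] need not be exact.

*Proof of Theorem C(2).* If $(n/4)^{1/p}<2$, then $n^{1/p}<8$ and the claimed bound exceeds $1$. In that case take $p+2$ layers of size $1$ and add isolated vertices.

Otherwise put $q=\lfloor(n/4)^{1/p}\rfloor$. Then $q\ge2$ and $q\ge\frac23(n/4)^{1/p}$. Take
$$s_i=q^{\min(2i,\;2(p+1-i),\;p)}\qquad(0\le i\le p+1).$$
Each exponent occurs at most twice, so $\sum s_i\le4q^p\le n$. Add isolated vertices to reach $n$. By Lemma 6.1, $\operatorname{pd}J=p$.

In a uniformly random order, let $T_i$ be the position of the first vertex of $L_i$. If the order is not stratifying, some initial segment meets two layers and misses one between them. Hence $T_i>\max(T_{i-1},T_{i+1})$ for some $1\le i\le p$. We bound the probability of this event for each $i$.

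- If $2i\le p$, it is at most $s_{i-1}/s_i=q^{-2}$. The case $2i\ge p+2$ is symmetric.
- If $2i=p+1$, each of the two possible orders of $T_{i-1},T_{i+1}$ contributes at most $s_{i-1}s_{i+1}/s_i^2=q^{-2}$.

Therefore
$$f\le(p+1)q^{-2}\le2p\cdot\tfrac94\cdot4^{2/p}\,n^{-2/p}\le72\,p\,n^{-2/p}.\qquad∎$$

## 7. The lower bound in Theorem C

In this section $A$ is locally free. Define
$$h(X)=\max\{i:\operatorname{Ext}^i_A(E_a,S_b)\ne0\text{ for some }a,b\in X\},\qquad h(\varnothing)=0.$$
This function is finite and monotone, and it vanishes on singletons. If $X$ is good, its values on subsets of $X$ are the same for $A$ and for $A_X$. Lemma 2.5, applied to $A_X$, gives
$$h(X-y)\ge h(X)-1\qquad(X\text{ good},\ y\in X).\tag{7.1}$$

For an order and $1\le i\le h(\Lambda)$, let $\tau_i=\min\{m:h(X_m)\ge i\}$. We will show that few orders can fail only if the ratios $\tau_{i-2}/\tau_i$ are typically small. Their product telescopes and is at least $1/n$, which gives the bound.

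**Lemma 7.1.** *Let $a<b$. Let $W_0\subseteq\dots\subseteq W_l=\{c:a<c<b\}$ be a chain in which each step adds at most one vertex. If all the sets $W_j+a$ and $W_j+b$ are good, then*
$$\operatorname{Ext}^i_A(E_a,S_b)=0\qquad\text{for }i\ge h(W_0)+3.$$

*Proof.* Suppose $V$ consists of vertices less than $b$ and $V+b$ is good. Then $b$ is removable in $A_{V+b}$ by Lemma 2.4(b). So $A_V$ has projective dimension at most $1$ over $A_{V+b}$, and
$$\operatorname{Ext}^{\ge2}_A(A_V,S_b)=0.\tag{7.2}$$
This applies to each $V=W_j$. It also applies to $V=W_l+a$, because intervals are good.

Put $M_j=A_{W_j+a}e_a$. By (7.2), $\operatorname{Ext}_A^{\ge2}(M_l,S_b)=0$. If $W_j=W_{j-1}+y$ with $y$ a new vertex, then $y$ is removable in $A_{W_j+a}$. Since $a<y$, we have $A_{W_j+a}e_y=A_{W_j}e_y$. This gives an exact sequence
$$0\to(A_{W_j}e_y)^m\to M_j\to M_{j-1}\to0.$$
By (7.2) and downward induction on $j$, we get $\operatorname{Ext}_A^{\ge3}(M_0,S_b)=0$.

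Let $N$ be the kernel of $M_0\to E_a$. It is locally free and supported on $W_0$, so it is filtered by modules $E_y$ with $y\in W_0$. Its minimal resolution over $A_{W_0+a}$ involves only the modules $A_{W_0}e_y$ with $y\in W_0$. By (2.2), this resolution has length at most $h(W_0)$.

Now (7.2) and dimension shifting give $\operatorname{Ext}^i_A(N,S_b)=0$ for $i\ge h(W_0)+2$. The sequence $0\to N\to M_0\to E_a\to0$ finishes the proof. ∎

**Lemma 7.2.** *Suppose $h(\Lambda)=i\ge3$. With probability at least $\mathbb E[\tau_{i-2}]/(2n)$, a uniformly random order has a bad initial segment $X_s$ such that $h(X_{s+1})\ge i-2$.*

*Proof.* Choose $a<b$ with $\operatorname{Ext}_A^i(E_a,S_b)\ne0$. Repeated use of Lemma 2.5 gives $n\ge4$.

Condition on the order induced on $\Lambda\setminus\{a,b\}$, and let $Y_0,\dots,Y_{n-2}$ be its initial segments. Let $r$ be the largest index with $h(Y_r)\le i-3$. Then $r\ge1$. Wherever $a$ and $b$ are inserted,
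$$\tau_{i-2}\le r+3\le2(r+1).\tag{7.3}$$
This includes the case $r=n-2$, since $\tau_{i-2}\le n$.

Apply Lemma 7.1 to the chain $W_j=\{y\in Y_j:a<y<b\}$, for $r\le j\le n-2$. Its conclusion fails, so there are $j\ge r$ and $c\in\{a,b\}$ such that $W_j+c$ is bad. Fix such $j$ and $c$.

With conditional probability $(r+1)/(n-1)$, the vertex $c$ is preceded by at most $r$ vertices of $\Lambda\setminus\{a,b\}$. In that event, let $X_s$ be the longest initial segment with $X_s\setminus\{a,b\}=Y_j$. It contains $c$. Its intersection with one of the intervals $[a,b)$ or $(a,b]$ is $W_j+c$. So $X_s$ is bad, by Lemma 2.4(b).

In particular $s<n$, and $X_{s+1}\supseteq Y_{j+1}$. Thus $h(X_{s+1})\ge i-2$. Averaging over the induced order and using (7.3) proves the lemma. ∎

*Proof of Theorem C(1).* Write $f=f(A)$. By Proposition 4.2 and Lemma 2.3, $A$ is locally free and $p$ is finite. Assume $p\ge1$, so that $d=h(\Lambda)=p+1$.

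If $p=1$, Lemma 2.4(c) gives a bad pair. Then $f\ge\binom n2^{-1}$, which suffices. So assume $p\ge2$.

Choose an order uniformly at random. Let $G$ be the event that it is stratifying, so $\mathbb P(G)>2/3$. Define the *level* of a non-stratifying order to be $h(X_{s+1})$, where $X_s$ is its longest bad initial segment. Let $F_i$ be the event that the order is non-stratifying with level in $\{i-2,i-1,i\}$. Put
$$D=\{i:2\le i\le d,\ i\equiv d\pmod 2\}.$$
Each order lies in at most two of the events $F_i$ with $i\in D$. Hence
$$\sum_{i\in D}\mathbb P(F_i)\le2f.\tag{7.4}$$

*Step 1: stopping times.* For $i\in D$ define
$$\nu_i=\max\{m:h(X_m-y)<i\text{ for some }y\in X_m\}.$$
Then $\nu_i\ge\tau_i$. Whether $\nu_i=m$ is determined by the chain $X_m\subset\dots\subset X_n$. Conditional on such a chain, the order on $X_m$ is uniformly random.

Given such a chain, fix $y\in X_m$ with $h(X_m-y)<i$. The segment $X_{\tau_i}$ must contain $y$, whose position is uniform on $\{1,\dots,m\}$. Since $\frac1m\sum_{j=1}^m\log(m/j)\le1$, we obtain $\mathbb E\log(\nu_i/\tau_i)\le1$. This random variable is nonnegative, so
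$$\mathbb E[\log(\nu_i/\tau_i)\mid G]\le3/2.\tag{7.5}$$

*Step 2: failure at each level.* Put $R_i=\tau_{i-2}/\nu_i$ for $i\ge3$, and $R_2=\nu_2^{-2}$. We claim that
$$\mathbb P(F_i)\ge\tfrac12\,\mathbb E[\mathbf 1_GR_i]\qquad(i\in D).\tag{7.6}$$

Condition on a chain $X_m\subset\dots\subset X_n$ for which $\nu_i=m$ and all members are good. Such chains cover the event $G$. We have $h(X_m)\ge i$ because $m\ge\tau_i$, and $h(X_m)\le i$ by (7.1). So $h(X_m)=i$, and every non-stratifying order with this chain has level at most $i$.

If $i\ge3$, Lemma 7.2 for $A_{X_m}$ shows that the conditional probability of $F_i$ is at least half the conditional expectation of $R_i$.

If $i=2$, then $X_m$ contains a bad pair by Lemma 2.4(c). This pair is an initial segment with conditional probability $\binom m2^{-1}\ge R_2$.

Summing over the chains proves (7.6).

*Step 3: telescoping.* For $i\in D$, put $w_i=2/p$ if $i\ge3$, and $w_2=1/p$. These weights sum to $1$. For either parity of $d$,
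$$\prod_{i\in D}R_i^{w_i}\ \ge\ \Bigl(\frac1{\tau_d}\prod_{i\in D}\frac{\tau_i}{\nu_i}\Bigr)^{2/p}.$$
We have $\tau_d\le n$ and $|D|=\lfloor(p+1)/2\rfloor\le2p/3$. The weighted AM–GM inequality, Jensen's inequality and (7.5) give
$$\mathbb E\Bigl[\sum_{i\in D}w_iR_i\Bigm|G\Bigr]\ \ge\ n^{-2/p}\exp\Bigl(-\frac2p\cdot\frac32|D|\Bigr)\ \ge\ e^{-2}n^{-2/p}.$$
Since $w_i\le2/p$, the inequalities (7.4) and (7.6) yield
$$2f\ \ge\ \frac12\cdot\frac23\cdot\frac p2\cdot e^{-2}n^{-2/p}.$$
Thus $f\ge p\,n^{-2/p}/(12e^2)$, and $12e^2<90$. ∎

*Proof of Corollary D.* Every quasi-hereditary order is stratifying. If $A$ is directed, the endomorphism algebra of the standard module at $a$ is $E_a^{\mathrm{op}}$, whatever the order. So if $A$ is directed and has a quasi-hereditary order, all $E_a$ are division algebras and $J=\operatorname{rad}A$. Its global dimension is then $\operatorname{pd}J+1$, unless it is semisimple.

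Part (1) now follows from Theorem A and the example $B(1,n-2,1)$.

For (2), suppose more than $\frac23n!$ orders are quasi-hereditary and $p=\operatorname{pd}J\ge1$. Theorem C(1) gives $p\,n^{-2/p}<30$, that is, $p\log(p/30)<2\log n$. Hence
$$p\le(2+o(1))\frac{\log n}{\log\log n}.$$

Conversely, fix $0<\epsilon<2$ and let $p=\lfloor(2-\epsilon)\log n/\log\log n\rfloor$. Then $p\,n^{-2/p}\to0$. Theorem C(2) gives algebras of global dimension $p+1$ whose proportion of quasi-hereditary orders tends to $1$. ∎

## References

[APT] M. Auslander, M. I. Platzeck, G. Todorov, *Homological theory of idempotent ideals*, Trans. Amer. Math. Soc. 332 (1992), 667–692.

[CPS] E. Cline, B. Parshall, L. Scott, *Stratifying endomorphism algebras*, Mem. Amer. Math. Soc. 124 (1996), no. 591.

[DR] V. Dlab, C. M. Ringel, *Quasi-hereditary algebras*, Illinois J. Math. 33 (1989), 280–291.

[GLS] C. Geiss, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices I: Foundations*, Invent. Math. 209 (2017), 61–158.

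[HM] F. Hernández Advíncula, E. N. Marcos, *Algebras standardly stratified in all orders*, Colloq. Math. 107 (2007), 81–87.

[Li] L. Li, *Algebras stratified for all linear orders*, arXiv:1110.6501.

[T] M. Tsukamoto, *Standardly stratified structures from tilting modules*, arXiv:2610.39805.

[ZZ] Y. Zhang, X. Zhong, *Quasi-hereditary orderings of Nakayama algebras*, Bull. Malays. Math. Sci. Soc. (2026), doi:10.1007/s40840-026-02198-z; arXiv:2405.02860, version of October 2026.
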